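\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\prob}{\textup{(}$P_a$\textup{)}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Chaos for the vertically driven pendulum\\ with arbitrary periodic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the pendulum equation $x''=a(t)\sin x$ with a periodic coefficient has positive topological entropy unless $a$ is constant. Nothing is assumed about the size, sign or frequency of $a$, which may be any real Radon measure. The main step is a rigidity theorem, valid also without periodicity: kinks are isolated unless the equation is autonomous. To prove it we extend the stable and unstable curves to holomorphic graphs over vertical strips. We then glue translates of a kink and obtain solutions which pass through an equilibrium position clockwise and counterclockwise in any prescribed order.
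\end{abstract}

\section{Introduction}

Let $a$ be a real function of time or, more generally, a real Radon measure on $\R$. We study the pendulum equation
\begin{equation*}
\tag*{\prob}
x''=a(t)\sin x .
\end{equation*}
For a pendulum of length $\ell$ under gravity $\gamma$ whose pivot is at height $y(t)$, the angle $x$ from the upright position solves \prob{} with $a=(\gamma+y'')/\ell$. After a change of time the same equation describes a pendulum of variable length. It is also the stationary sine-Gordon equation in an inhomogeneous medium, and for $a=k\sum_{n\in\Z}\delta_n$ it reduces to the standard map.

If $a$ is \emph{constant}, by which we mean a multiple of Lebesgue measure, then \prob{} is integrable. Is there any other periodic coefficient with this property? This is a basic case of the analogue of Birkhoff's billiard conjecture for Hamiltonians $p^2/2+u(x,t)$, formulated by Bialy \cite{Bialy}, which asks whether integrability forces the potential to have the form $u(mx+nt)$. The papers \cite{Kozlov,Bialy} treat first integrals that are polynomial in $p$.

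Chaotic motion for \prob{} has been established in several regimes. Melnikov's method applies to small oscillations of $a$, see \cite{KochLeven,BelSey}, and rapid oscillations lead to exponentially small splitting of separatrices, see \cite{BFGS} and the references there. Shooting arguments and topological horseshoes are used in \cite{HasMcL,FMOS,BurZan,MRZ}, for particular wave forms or under restrictions on the size and the frequency of $a$. For the pendulum with an additive sinusoidal torque there are recent computer-assisted proofs \cite{CLP,PasPir}.

Variational gluing needs no small parameter. It goes back to S\'er\'e \cite{Sere} and Coti Zelati and Rabinowitz \cite{CZR}; for equations of pendulum type see \cite{BosSer,RabStr}. It yields multibump solutions provided that the basic connecting orbits do not form a continuum. This hypothesis fails for autonomous equations, and it is usually verified only generically or by perturbation. A non-perturbative tool is Ushiki's theorem \cite{Ushiki}, which rules out saddle connections for maps that extend to entire automorphisms of $\C^2$, such as the standard map. It does not apply to \prob{} in general, because complex solutions blow up in finite real time.

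Our purpose is to answer the above question completely, and to verify the hypothesis needed for gluing for every nonconstant periodic coefficient. We use the following conditions.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $a$ is a real Radon measure with $\|a\|:=\sup_{t\in\R}|a|([t,t+1])<\infty$;
\item\label{H2} there is $T>0$ such that every open interval $J$ of length $T$ carries a function $\phi\in C^1_c(J)$ with $\int\phi'^2\dd t<\int\phi^2\dd a$;
\item\label{H3} $a$ is $1$-periodic.
\end{enumerate}

Condition \ref{H1} is always in force. Condition \ref{H2} says that the linearization at $x=\pi$ is uniformly oscillatory. It holds if $a\ge c>0$. Under \ref{H3} it holds whenever $a\neq0$ and the mean $\bar a:=a((0,1])$ is nonnegative, see Lemma~\ref{lem:osc}. The substitution $x\mapsto\pi-x$ replaces $a$ by $-a$, so $\bar a\ge0$ is only a normalization.

If \ref{H3} holds, the period map $F\colon(x(0),x'(0))\mapsto(x(1),x'(1))$ is a real analytic diffeomorphism of the cylinder $(\R/2\pi\Z)\times\R$.

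\begin{theorem}[Integrable Coefficients]\label{thm:main}
Under \ref{H1} and \ref{H3} the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $a$ is constant;
\item $F$ has a nonconstant real analytic first integral;
\item $F$ has zero topological entropy on every compact invariant set.
\end{enumerate}
\end{theorem}

To our knowledge this is new also for positive real analytic $a$. The particular nonlinearity matters: for $a=\sum_n\delta_n$, Suris \cite{Suris} found nontrivial analytic periodic functions which, in place of the sine, give integrable period maps.

The chaotic solutions are assembled from the following building blocks.

\begin{definition}
A real solution $x$ of \prob{} is a \emph{kink with center} $t$ if $0<x<\pi$ on $(-\infty,t)$ and $\pi<x<2\pi$ on $(t,\infty)$.
\end{definition}

If $a\ge c>0$, the kinks are the increasing heteroclinic solutions from $0$ to $2\pi$. The definition does not prescribe limits at infinity. Hence it also covers the cases where the upright position is degenerate or, as for Kapitza's pendulum, stable.

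\begin{theorem}[Rigidity]\label{thm:rigid}
Suppose that \ref{H1} and \ref{H2} hold. Then each $t\in\R$ is the center of at most one kink. If the set of centers has an accumulation point in $\R$, then $a$ is a positive constant.
\end{theorem}

\begin{theorem}[Multikink Solutions]\label{thm:glue}
Suppose that \ref{H1} and \ref{H3} hold, that $\bar a\ge0$, and that $a$ is not constant. Then there is a kink $\bar x$, with center $t_*$, which has the following property. For each $\varepsilon\in(0,\frac12)$ there is a positive integer $R$ such that, given integers $(n_k)_{k\in\Z}$ with $n_{k+1}-n_k\ge R$ and signs $\sigma_k\in\{\pm1\}$, some real solution $x$ of \prob{} meets $\pi+2\pi\Z$ exactly at a sequence of times $(t_k)_{k\in\Z}$ with
\begin{equation}\label{eq:multi}
|t_k-t_*-n_k|\le\varepsilon\qquad\text{and}\qquad|x'(t_k)-\sigma_k\bar x'(t_*)|\le\varepsilon .
\end{equation}
\end{theorem}

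Most of the work goes into Theorem~\ref{thm:rigid}. We keep time real and let the angle be complex. A monotonicity formula in which $a$ does not appear shows that the unstable curve extends to a holomorphic graph $x'=P^-(t,x)$ over the whole strip $0<\re x<\pi$. Likewise, the stable curve is a graph over $\pi<\re x<2\pi$. If kinks accumulate, the two graphs join to one holomorphic function $P$. Its behavior for large $\im x$ first forces $a\ge0$. A Liouville argument then gives $P=c(t)\sin(x/2)$, which is possible only for constant $a$.

The equation $(\ell^2x')'=\gamma\ell\sin x$ of a pendulum of length $\ell(t)$ becomes \prob{} with $a=\gamma\ell^3$ in the time $\int\ell^{-2}\dd t$. Since any period can be scaled to $1$, Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
Each of the following systems has positive topological entropy and no nonconstant real analytic first integral:
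\begin{enumerate}[label=\textup{(\alph*)}]
\item a pendulum whose pivot moves vertically according to a nonconstant periodic function with derivative locally of bounded variation;
\item a pendulum under gravity $\gamma>0$ whose length is a nonconstant, positive, continuous and periodic function of time;
\item a finite composition of standard maps whose parameters are not all zero.
\end{enumerate}
\end{corollary}

Section~\ref{sec:prelim} deals with real solutions that stay between $0$ and $\pi$. The holomorphic graphs are constructed in Section~\ref{sec:graphs}, and Theorem~\ref{thm:rigid} is deduced in Section~\ref{sec:rigid}. Section~\ref{sec:glue} contains the proofs of Theorems~\ref{thm:glue} and~\ref{thm:main}.

\subsection{Notation}

We write $a=a^+-a^-$ for the Jordan decomposition and put
\[
S:=\{z\in\C\mid 0<\re z<\pi\},\qquad L:=\{z\in\C\mid\re z=\pi\}.
\]
A \emph{solution} on an interval is a complex valued function $x=\xi+i\eta$, together with a right continuous function $x'$, such that for $s<t$
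\begin{equation}\label{eq:sol}
x(t)-x(s)=\int_s^tx'\dd r,\qquad x'(t)-x'(s)=\int_{(s,t]}\sin x\dd a .
\end{equation}
The letters $\xi$ and $\eta$ always denote the real and imaginary parts of the solution at hand. The system \eqref{eq:sol} is a Volterra equation, to which Picard iteration and Gronwall's lemma apply. Thus the \emph{data} $(x(t),x'(t))$ at one time determine the solution, and real solutions exist on $\R$. If a solution exists on a compact interval, then so do all solutions with nearby data, and $(x,x')$ depends holomorphically on the data, uniformly on the interval.

Convergence of solutions means locally uniform convergence of $x$ and $x'$. If $0\le\xi\le\pi$ and $|\eta|\le H$ on a compact interval of length $\tau\le1$, then on that interval
\begin{equation}\label{eq:speed}
|x'|\le(\pi+2H)/\tau+\|a\|\cosh H .
\end{equation}
Hence a locally uniformly bounded sequence of solutions with values in $\overline S$ has a convergent subsequence. Unless stated otherwise, constants $C$ depend only on $\|a\|$.

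\section{Some preliminary results on confined solutions}\label{sec:prelim}

Here we collect the elementary facts on which the later sections rest. The real and imaginary parts of \prob{} are
\begin{equation}\label{eq:parts}
\xi''=a\sin\xi\cosh\eta,\qquad\eta''=a\cos\xi\sinh\eta .
\end{equation}

\begin{lemma}\label{lem:barrier}
If $\xi(t)\in\pi\Z$, then $\xi'$ is continuous at $t$, and either $\xi'(t)\ne0$ or $\xi$ is constant. The same holds for $\eta$ if $\eta(t)=0$.
\end{lemma}

\begin{proof}
Along a given solution, \eqref{eq:parts} provides equations of the form $w''=\kappa wa$ with continuous $\kappa$ for $w=\xi-k\pi$ and for $w=\eta$. At a zero of $w$ the derivative $w'$ has no jump, and if it vanishes there, then $w\equiv0$.
\end{proof}

\begin{lemma}\label{lem:osc}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \ref{H3} holds, $a\ne0$ and $\bar a\ge0$, then \ref{H2} holds.
\item Let \ref{H2} hold and let $J$ be an open interval of length $T$. Then no real function $Q$ of locally bounded variation satisfies $Q'\ge a+Q^2$ on $J$ in the sense of measures. Moreover, no sequence of solutions $x_n\colon J\to S$ converges uniformly to $\pi$.
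\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a):} There is a smooth $1$-periodic $\psi$ with $\int_0^1\psi'^2\dd t<\int_{(0,1]}\psi^2\dd a$. Indeed, take $\psi=1$ if $\bar a>0$. If $\bar a=0$, take $\psi=1+\varepsilon\chi$ with $\int_{(0,1]}\chi\dd a>0$ and small $\varepsilon>0$. Cutting off $\psi$ in a fixed way near the ends of $[0,n]$ gives $\phi$ with $\int\phi'^2\dd t-\int\phi^2\dd a=-cn+O(1)$, where $c>0$. For large $n$ the integer translates of $\phi$ yield \ref{H2}.

\textbf{(b):} If $Q'\ge b+Q^2$ for a measure $b$, then for $\phi\in C_c^1(J)$
\[
\int\phi^2\dd b\le-\int(2\phi\phi'Q+\phi^2Q^2)\dd t\le\int\phi'^2\dd t .
\]
This proves the first claim. Suppose that $x_n\to\pi$. Then $w_n:=\pi-\xi_n>0$ satisfies $w_n''=-\kappa_nw_na$ with $\kappa_n\to1$ uniformly. We apply the inequality with $Q=-w_n'/w_n$ and $b=\kappa_na$, let $n\to\infty$, and contradict \ref{H2}.
\end{proof}

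Where $\sin x\ne0$, the functions $\zeta:=-\cos x$ and $Q:=x'/\sin x$ satisfy
\begin{equation}\label{eq:zetaQ}
\zeta'=(1-\zeta^2)Q,\qquad Q'=a+\zeta Q^2 .
\end{equation}
The next lemma reflects the convexity of the action as a functional of $\zeta$. It is related to the uniqueness theorem for concave nonlinearities with indefinite weights in \cite[Section~10.1]{Henry}.

\begin{lemma}\label{lem:K}
Let $(\zeta_1,Q_1)$ and $(\zeta_2,Q_2)$ be real solutions of \eqref{eq:zetaQ} on an open interval $J$, with $|\zeta_1|,|\zeta_2|\le1$. If $K:=(Q_1-Q_2)(\zeta_1-\zeta_2)$ tends to $0$ at each finite end point of $J$, then $\zeta_1-\zeta_2$ is constant.
\end{lemma}

\begin{proof}
The measure $a$ cancels in $(Q_1-Q_2)'$. So $K$ is locally Lipschitz, and
\[
K'=\tfrac12(2-\zeta_1^2-\zeta_2^2)(Q_1-Q_2)^2+\tfrac12(\zeta_1-\zeta_2)^2(Q_1^2+Q_2^2)\ge\tfrac14K^2 .
\]
If the left end point of $J$ is finite, then $K\ge0$ by monotonicity. If it is infinite, then $K\ge0$ as well, since a negative solution of $K'\ge K^2/4$ blows up in finite backward time. In the same way $K\le0$. Hence $K'=0$, so $(\zeta_1-\zeta_2)Q_j=0$ almost everywhere for $j=1,2$. By \eqref{eq:zetaQ} the derivative of $(\zeta_1-\zeta_2)^2$ vanishes.
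\end{proof}

We call a real solution \emph{confined} on an open interval $J$ if $0<x<\pi$ on $J$.

\begin{proposition}\label{prop:real}
Suppose that \ref{H2} holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Two solutions which are confined on $J\ne\R$ and agree at each finite end point of $J$ are equal.
\item Let $s<t$ and $b_0,b_1\in[0,\pi]$, not both zero. If $b_0=b_1=\pi$, assume that $t-s>T$. Then there is a solution confined on $(s,t)$ with $x(s)=b_0$ and $x(t)=b_1$.
\item For $t\in\R$ and $b\in(0,\pi]$ there is a solution $x$ confined on $(-\infty,t)$ with $x(t)=b$. If $x_n$ is confined on $(s_n,t_n)$, where $-\infty\le s_n\to-\infty$, $t_n\to t$ and $x_n(t_n)\to b$, then $x_n\to x$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(a):} We apply Lemma~\ref{lem:K}. At an end point where the common value lies in $(0,\pi)$, clearly $K\to0$. If the value is $0$ or $\pi$, both solutions reach it with nonzero velocity by Lemma~\ref{lem:barrier}. At distance $d$ from the end point we then have $Q_j=O(1/d)$ and $\zeta_1-\zeta_2=O(d^2)$, so again $K\to0$.

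\textbf{(b):} The action $\frac12\int_s^tx'^2\dd r-\int_{(s,t)}\cos x\dd a$ has a minimizer in $H^1(s,t)$ with the given boundary values. Replacing $x$ by $\arccos(\cos x)$, we may assume $0\le x\le\pi$. The minimizer is a solution. By Lemma~\ref{lem:barrier} it is confined unless $x\equiv\pi$. In that case the second variation would take negative values by \ref{H2}, which is impossible.

\textbf{(c):} By \eqref{eq:speed} each subsequence of $(x_n)$ has a further subsequence converging to a solution $x$ with $x(t)=b$ and $0\le x\le\pi$ on $(-\infty,t]$. It is confined by Lemmas~\ref{lem:barrier} and~\ref{lem:osc}(b), and unique by (a). Sequences $(x_n)$ of this kind exist by (b).
\end{proof}

The map $x\mapsto2\pi-x(-\,\cdot\,)$ transforms \prob{} into the equation with the reflected measure, and reflection preserves \ref{H1} and \ref{H2}. We refer to this as \emph{time reversal}. Under \ref{H2} there are thus unique solutions $x_t^-$ and $x_t^+$ with
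\[
x_t^\pm(t)=\pi,\qquad 0<x_t^-<\pi\ \text{ on }(-\infty,t),\qquad\pi<x_t^+<2\pi\ \text{ on }(t,\infty).
\]
They depend continuously on $t$. By Lemma~\ref{lem:barrier} the velocities $p^\pm(t):=(x_t^\pm)'(t)$ are positive and continuous in $t$. A kink with center $t$ exists if and only if $t$ is a zero of the \emph{splitting function}
\[
\Delta:=p^--p^+,
\]
and it then equals $x_t^-=x_t^+$. This proves the first assertion of Theorem~\ref{thm:rigid}.

\section{Holomorphic invariant graphs}\label{sec:graphs}

In this section \ref{H2} is assumed. A solution on $[s,t]$ is called \emph{admissible} if it takes values in $S$ and $x(s)=\pi/2$. The following estimates are the key to the construction. The last one is uniform up to the boundary of $S$.

\begin{lemma}\label{lem:mono}
Let $x$ be admissible on $[s,t]$ with $\eta'(s)>0$. Then
\begin{equation}\label{eq:mono}
0<\sinh\eta(r)\le\frac{\sinh\eta(t)}{\sin\xi(t)}\quad\text{for }r\in(s,t],\qquad\im\frac{x'(t)}{\sin x(t)}>0 .
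\end{equation}
If $t-s\ge1$, then $\eta\le2\eta(t)+C_0$ on $[t-1,t]$, where $C_0$ depends only on $\|a\|$.
\end{lemma}

\begin{proof}
Put $f:=\sin\xi>0$ and $g:=\sinh\eta$. By \eqref{eq:parts},
\[
f''=(a\cos\xi\cosh\eta-\xi'^2)f,\qquad g''=(a\cos\xi\cosh\eta+\eta'^2)g .
\]
Hence $M:=fg'-f'g=\im(x'\,\overline{\sin x})$ is Lipschitz, and
\[
M'=|x'|^2fg,\qquad(g/f)'=M/f^2,\qquad M(s)=\eta'(s)>0 .
\]
As long as $g>0$, both $M$ and $g/f$ are nondecreasing. Therefore $g$ cannot return to zero, and \eqref{eq:mono} follows.

On $(s,t]$ the positive function $N:=Mg/f$ satisfies
\begin{equation}\label{eq:N}
N'=g^2|x'|^2+N^2/g^2 .
\end{equation}
Let $h:=\eta(t)$ and $H:=\max_{[t-1,t]}\eta=\eta(t_1)$, with $t_1\in[t-1,t]$. We may assume $H\ge h+2$. Let $t_2$ be the first time after $t_1$ with $\eta=H-1$, and let $t_3\in[t_2,t)$ be the last time with $\eta=h+1$. The first term in \eqref{eq:N} gives
\[
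N(t_3)\ge\sinh^2(H-1)\int_{t_1}^{t_2}\eta'^2\dd r\ge\sinh^2(H-1).
\]
The second gives $(-1/N)'\ge\sinh^{-2}(h+1)$ on $[t_3,t]$. Thus
\[
t-t_3\le\sinh^2(h+1)/N(t_3)\le Ce^{2h-2H}.
\]
By \eqref{eq:speed} we have $|x'|\le Ce^H$ on $[t-1,t]$. So $1=\eta(t_3)-\eta(t)\le Ce^{2h-H}$, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:dirichlet}
For $s<t$ and $z\in S$ there is exactly one admissible solution on $[s,t]$ with $x(t)=z$. It depends holomorphically on $z$ and is real for real $z$.
\end{lemma}

\begin{proof}
The initial velocities $v=x'(s)$ of admissible solutions form an open set $W\subset\C$, and $E\colon W\to S$, $E(v):=x(t)$, is holomorphic. By Lemma~\ref{lem:mono} and complex conjugation, $\im E(v)$ has the sign of $\im v$. So by Proposition~\ref{prop:real} each $z\in(0,\pi)$ has exactly one preimage.

Suppose that $E(v_n)$ stays in a compact subset of $S$. By \eqref{eq:mono} the corresponding solutions are uniformly bounded. A subsequence converges to a solution with values in $\overline S$ and end values in $S$, which is admissible by Lemma~\ref{lem:barrier}. Thus $E$ is proper, hence a branched covering of finite degree. Its critical values are discrete, so the degree is one and $E$ is biholomorphic.
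\end{proof}

\begin{proposition}\label{prop:graph}
There is a function $P^-\colon\R\times S\to\C$, holomorphic in the second variable, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $z\in(0,\pi)$, $P^-(t,z)$ is the velocity at time $t$ of the solution confined on $(-\infty,t)$ with $x(t)=z$. In particular, $P^-(t,\bar z)=\overline{P^-(t,z)}$ on $S$.
\item We have $|P^-(t,z)|\le Ce^{2|\im z|}$, and $\im\bigl(P^-(t,z)/\sin z\bigr)\ge0$ if $\im z>0$.
\item The solution with data $(z,P^-(t,z))$ at time $t$ exists on $(-\infty,t]$ and stays in $S$ there. If $h:=\im z\ge0$, it satisfies
\[
0\le\sinh\eta\le\frac{\sinh h}{|\sin\re z|}\ \text{ on }(-\infty,t],\qquad\eta\le2h+C_0\ \text{ on }[t-1,t].
\]
\item If a solution with values in $S$ on an interval satisfies $x'(r)=P^-(r,x(r))$ at one time $r$, then it does so on the whole interval.
\item For $s<t$ and $z\in S$ the function $P=P^-$ satisfies
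\begin{equation}\label{eq:burgers}
P(t,z)-P(s,z)+\int_s^t(PP_z)(r,z)\dd r=a((s,t])\sin z .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(a)--(c):} Let $P^s(t,z)$ be the final velocity of the solution in Lemma~\ref{lem:dirichlet}. For $s\le t-1$ it satisfies (b), by Lemma~\ref{lem:mono} and \eqref{eq:speed}. For real $z$ it converges as $s\to-\infty$, by Proposition~\ref{prop:real}(c). By Vitali's theorem $P^s(t,\cdot)$ converges locally uniformly on $S$, and we let $P^-(t,\cdot)$ be the limit. This gives (a) and (b). By \eqref{eq:mono} the admissible solutions with $x(t)=z$ are bounded independently of $s$. So they converge to a solution on $(-\infty,t]$ with the bounds in (c). It stays in $S$ by Lemma~\ref{lem:barrier}.

\textbf{(d):} We may assume that the interval is a compact interval $[t_0,t_1]$. Suppose the relation holds at $r_0$, and let $x^s$ be admissible on $[s,r_0]$ with $x^s(r_0)=x(r_0)$. Its data at $r_0$ converge to those of $x$ as $s\to-\infty$. Hence $x^s$ is eventually admissible on $[s,t_1]$, and $x^s\to x$ on $[t_0,t_1]$. Now pass to the limit in $(x^s)'(r)=P^s(r,x^s(r))$.

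\textbf{(e):} Let $z$ vary in a compact subset of $S$, let $t-s$ be small, and put $\omega:=t-s+|a|((s,t])$. The solution in (c) satisfies $x(r)-z=O(t-s)$ on $[s,t]$. By (d),
\[
P(t,z)-P(s,x(s))=\int_{(s,t]}\sin x\dd a=a((s,t])\sin z+O((t-s)\omega).
\]
In particular $P(t,z)-P(s,z)=O(\omega)$, and by Cauchy's estimates the same holds for $P_z$. It follows that $z-x(s)=(t-s)P(s,z)+O((t-s)\omega)$, and then that
\[
P(s,z)-P(s,x(s))=\int_s^t(PP_z)(r,z)\dd r+O((t-s)\omega).
\]
So \eqref{eq:burgers} holds up to an error $O((t-s)\omega)$. Both sides are additive in the interval, and summing over finer and finer partitions removes the error.
\end{proof}

Next we show that $P^-$ has no singularities on the line $L$.

\begin{proposition}\label{prop:extend}
For each $t$ the function $P^-(t,\cdot)$ extends holomorphically to a neighborhood of $L$. For $r$ close to $t$ the extension satisfies
\begin{equation}\label{eq:ongraph}
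(x_r^-)'(t)=P^-(t,x_r^-(t)).
\end{equation}
\end{proposition}

\begin{proof}
Fix $z_0=\pi+ih$; by symmetry we may assume $h\ge0$. Let $x_n$ be the solution with data $(z_n,P^-(t,z_n))$ at time $t$, where $z_n:=z_0-1/n$. Repeated use of Proposition~\ref{prop:graph}(c) and (d) on the intervals $[t-j-1,t-j]$ shows that $(x_n)$ is locally uniformly bounded on $(-\infty,t]$. A subsequence converges to a solution $x$ with values in $\overline S$, $\eta\ge0$ and $x(t)=z_0$.

We claim that $\xi\not\equiv\pi$. For $h=0$ the $x_n$ are real, and the claim follows from Lemma~\ref{lem:osc}(b). Suppose that $h>0$ and $\xi\equiv\pi$. Then $\eta>0$ by Lemma~\ref{lem:barrier}. The function $Q=x'/\sin x=-\eta'/\sinh\eta$ is real, and \eqref{eq:zetaQ} gives $Q'=a+Q^2\cosh\eta\ge a+Q^2$. This again contradicts Lemma~\ref{lem:osc}(b).

By Lemma~\ref{lem:barrier} we now have $\xi'(t)>0$ and $x(r)\in S$ for $r<t$. Put $s:=t-1$ and $w_0:=x(s)$, and let $y_w$ be the solution with data $(w,P^-(s,w))$ at time $s$. Then $y_{w_0}=x$. There are $\delta>0$ and a disc $B$ about $w_0$ such that for $w\in B$ the solution $y_w$ exists on $[s,t]$, lies in $S$ on $[s,t-\delta]$, and has $\re y_w'>0$ on $[t-\delta,t]$.

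The function $E(w):=y_w(t)$ is holomorphic on $B$. If $\re E(w)<\pi$, then $y_w$ stays in $S$ on $[s,t]$, and so
\begin{equation}\label{eq:E}
y_w'(t)=P^-(t,E(w)).
\end{equation}
In this case $E(w)$ determines $y_w$, and hence $w$. Moreover, $E$ is not constant, because $E(x_n(s))=z_n$. If $E'(w_0)$ were zero, every point of $S$ close to $z_0$ would have two preimages in $B$. Therefore $E'(w_0)\ne0$, and \eqref{eq:E} defines a holomorphic extension of $P^-(t,\cdot)$ to a disc about $z_0$. The extensions to different discs centered on $L$ are compatible by the identity theorem.

For $h=0$ we have $x=x_t^-$. If $r$ is close to $t$, then $x_r^-=y_w$ with $w=x_r^-(s)$ close to $w_0$. Thus \eqref{eq:E} gives \eqref{eq:ongraph}.
\end{proof}

Finally we reverse time. If $\tilde P^-$ belongs to the reflected measure, we put
\[
P^+(t,z):=\tilde P^-(-t,2\pi-z)+a(\{t\})\sin z,\qquad z\in S+\pi .
\]
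The last term converts left derivatives into right derivatives. Propositions~\ref{prop:graph} and~\ref{prop:extend} hold for $P^+$, with $S+\pi$, $[t,\infty)$, $[t,t+1]$ and $x_r^+$ in place of $S$, $(-\infty,t]$, $[t-1,t]$ and $x_r^-$, and with confinement to $(\pi,2\pi)$ on $(t,\infty)$ in (a). The inequalities in (b) and equation \eqref{eq:burgers} keep their form.

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

We assume \ref{H2} and suppose that the zero set $Z$ of $\Delta$ has an accumulation point. Let $\Omega:=\{z\in\C\mid0<\re z<2\pi\}$.

\begin{lemma}\label{lem:join}
For every $t\in\R$ the functions $P^\pm(t,\cdot)$ are restrictions of one holomorphic function $P(t,\cdot)$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $t$ be an accumulation point of $Z$, and take $t_n\in Z\setminus\{t\}$ with $t_n\to t$. The points $z_n:=x_{t_n}^-(t)=x_{t_n}^+(t)$ differ from $\pi$ and converge to $\pi$. By \eqref{eq:ongraph}, $P^-(t,z_n)=P^+(t,z_n)$ for large $n$. So the two extensions agree near $L$, and the assertion holds for this $t$.

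It remains to show that $t$ is an interior point of $Z$. The set of accumulation points is then nonempty, open and closed, so it equals $\R$. There is $\delta>0$ such that $x_r^\pm$ are strictly increasing on $[t-\delta,t+\delta]$ for all $r$ close to $t$. The continuous map $r\mapsto x_r^+(t)$ is therefore larger than $\pi$ just to the left of $t$ and smaller than $\pi$ just to the right. So for each $r$ close to $t$ there is $r'$ close to $t$ with $x_{r'}^+(t)=x_r^-(t)$. By \eqref{eq:ongraph} the velocities agree too. Hence $x_{r'}^+=x_r^-$, and monotonicity gives $r'=r$. Thus $r\in Z$.
\end{proof}

By continuity and the identity theorem, Proposition~\ref{prop:graph}(b) and (e) hold for $P$ on all of $\Omega$.

\begin{lemma}\label{lem:positive}
The measure $a$ is nonnegative.
\end{lemma}

\begin{proof}
We first show that for $z\in\Omega\setminus L$, $h:=\im z\ge0$ and $\tau>0$
\begin{equation}\label{eq:onesided}
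\re P(t,z)\le\frac\pi\tau+\frac{e^h}{|\sin\re z|}\,a^+([t-\tau,t+\tau]).
\end{equation}
Consider the solution with data $(z,P(t,z))$ at time $t$. If $z\in S$, there is $r\in[t-\tau,t]$ with $\xi'(r)\le\pi/\tau$, and
\[
\xi'(t)=\xi'(r)+\int_{(r,t]}|\sin\xi|\cosh\eta\dd a .
\]
If $z\in S+\pi$, the same holds with some $r\in[t,t+\tau]$ and the integral taken over $(t,r]$. In both cases $\cosh\eta\le e^h/|\sin\re z|$ by Proposition~\ref{prop:graph}(c). This proves \eqref{eq:onesided}.

Next we turn this one-sided bound into a two-sided one at $z_h:=\pi+ih$, for $h\ge1$. The function $Q:=P(t,\cdot)/\sin$ is holomorphic with $\im Q\ge0$ on the open unit disc about $z_h$. Write $Q(z_h)=q_1+iq_2$. By Carath\'eodory's inequality its Taylor coefficients of positive order have modulus at most $2q_2$. With $\delta:=1/10$ this gives
\[
|Q_z(z_h)|\le2q_2,\qquad|Q(z_h\pm\delta)-Q(z_h)|\le\tfrac29q_2 .
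\]
We have $\sin(z_h\mp\delta)=\pm\sin\delta\cosh h-i\cos\delta\sinh h$ and $\cos\delta\tanh h\ge\frac34$. Hence
\[
\max_\pm\re P(t,z_h\pm\delta)\ge\bigl(|q_1|\sin\delta+\tfrac12q_2\bigr)\cosh h .
\]
Together with \eqref{eq:onesided} this yields
\begin{equation}\label{eq:twosided}
|P(t,z_h)|+|P_z(t,z_h)|\le C\bigl(\tau^{-1}+e^ha^+([t-\tau,t+\tau])\bigr).
\end{equation}

Now fix $s\in\R$, put $m:=a^+([s-\tau,s+2\tau])+\tau^2$, and define $h$ by $e^h=1/(\tau m)$. If $\tau$ is small, then $h\ge1$ for all $s$, by \ref{H1}. For $t\in[s,s+\tau]$ the right-hand side of \eqref{eq:twosided} is at most $2C/\tau$. So \eqref{eq:burgers}, evaluated at $z_h$, gives $|a((s,s+\tau])|\sinh h\le C/\tau$, that is,
\[
|a((s,s+\tau])|\le C\bigl(a^+([s-\tau,s+2\tau])+\tau^2\bigr).
\]
Let $0\le\phi\in C_c(\R)$. We multiply by $\phi(s)$, sum over $s\in\tau\Z$ and let $\tau\to0$ to obtain $|\int\phi\dd a|\le4C\int\phi\dd a^+$. Thus $a^-\le(4C+1)a^+$. Since $a^+$ and $a^-$ are mutually singular, $a^-=0$.
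\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} (completed)]
Fix $t$ and put $u:=\re P(t,\cdot)$. For $z\in S$ consider the solution with data $(z,P(t,z))$ at time $t$. By Lemma~\ref{lem:positive} and \eqref{eq:parts}, its real part $\xi$ is convex on $(-\infty,t]$. As $\xi$ is bounded, it is nondecreasing. Hence $u(z)=\xi'(t)\ge0$. Moreover, $\sin\xi\le\re z$ on $[t-1,t]$, and $\xi'\le\re z$ at some point of this interval. Therefore Proposition~\ref{prop:graph}(c) gives
\[
0\le u(z)\le\bigl(1+\|a\|\cosh(2|\im z|+C_0)\bigr)\re z .
\]
For $z\in S+\pi$ the function $\xi$ is concave on $[t,\infty)$, and we get the same bounds with the factor $2\pi-\re z$ in place of $\re z$.

So $u$ is a nonnegative harmonic function on $\Omega$ which vanishes on $\partial\Omega$ and is even in $\im z$. By reflection it is smooth up to the boundary. Its sine coefficients
\[
u_k(h):=\frac1\pi\int_0^{2\pi}u(\theta+ih)\sin\frac{k\theta}2\dd\theta,\qquad k\ge1,
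\]
are even solutions of $u_k''=\frac{k^2}4u_k$, so $u_k(h)=c_k\cosh(kh/2)$. From $u\ge0$ and $|\sin(k\theta/2)|\le k\sin(\theta/2)$ we get $|u_k|\le ku_1$. Letting $h\to\infty$ shows that $c_k=0$ for $k\ge2$. Since $P$ is real on the real axis,
\[
P(t,z)=c(t)\sin(z/2),\qquad c(t)=p^-(t)>0 .
\]
Equation \eqref{eq:burgers} now reads
\[
\bigl(c(t)-c(s)\bigr)\sin\frac z2+\frac14\int_s^tc^2\dd r\;\sin z=a((s,t])\sin z .
\]
The functions $\sin(z/2)$ and $\sin z$ are linearly independent. Hence $c$ is constant and $a=c^2/4$.
\end{proof}

\section{Gluing kinks}\label{sec:glue}

We now prove Theorems~\ref{thm:glue} and~\ref{thm:main}. Following the classical method of broken solutions, we concatenate confined solutions and adjust the junction times by a Poincar\'e--Miranda argument. Until the proof of Theorem~\ref{thm:glue} is complete, we assume that $a$ is nonconstant and satisfies \ref{H2} and \ref{H3}. By Lemma~\ref{lem:osc}(a) this covers the situation of that theorem. The functions $p^\pm$ are then $1$-periodic. The first lemma is an instance of a standard calibration argument from Hamilton--Jacobi theory.

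\begin{lemma}\label{lem:sign}
The function $\Delta$ has finitely many zeros in $[0,1]$ and takes both signs.
\end{lemma}

\begin{proof}
Finiteness follows from Theorem~\ref{thm:rigid}. It remains to show that
\[
\kappa:=\frac12\int_0^1\bigl((p^+)^2-(p^-)^2\bigr)\dd t=0 .
\]
For $\theta\in(0,\pi)$ put $U(t,\theta):=P^-(t,\theta)$ and $V(t,\theta):=-P^+(t,2\pi-\theta)$. These are the velocities of the solutions through $(t,\theta)$ that are confined on $(-\infty,t)$ and on $(t,\infty)$, respectively. Both functions are bounded and satisfy \eqref{eq:burgers}. In particular they are continuous at $(t,\theta)$ unless $t$ is an atom of $a$. Moreover $U\to p^-$ and $V\to-p^+$ as $\theta\to\pi$. Define
\[
D(t,\theta):=\frac12\int_0^t\bigl((p^+)^2-(p^-)^2\bigr)\dd r-\int_\theta^\pi(U-V)(t,y)\dd y=\kappa t+O(1).
\]
Subtracting the equations \eqref{eq:burgers} for $U$ and $V$ and integrating over $(\theta,\pi)$, we find
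\[
D(t,\theta)-D(s,\theta)=-\frac12\int_s^t(U^2-V^2)(r,\theta)\dd r .
\]
So $D$ is Lipschitz. Except for countably many $t$ it is differentiable, with $D_t=-\frac12(U^2-V^2)$ and $D_\theta=U-V$.

Along a solution confined on $(-\infty,0)$ we get $\frac{\mathrm d}{\mathrm dt}D(t,x(t))=\frac12(U-V)^2\ge0$ almost everywhere. Hence $\kappa t$ is bounded above as $t\to-\infty$, and $\kappa\ge0$. Along a solution confined on $(0,\infty)$ the derivative is $-\frac12(U-V)^2\le0$, which gives $\kappa\le0$.
\end{proof}

An \emph{arc of type} $(b_0,b_1)$ on $(s,t)$ is a solution confined on $(s,t)$ with end values $b_0,b_1\in\{0,\pi\}$. By Proposition~\ref{prop:real}, arcs of types $(\pi,0)$ and $(0,\pi)$ exist on every bounded interval, arcs of type $(\pi,\pi)$ exist if $t-s>T$, and all of them are unique. Their initial and final speeds $|x'(s)|$ and $|x'(t)|$ are positive. These speeds are continuous in $(s,t)$, by uniqueness, \eqref{eq:speed}, and Lemmas~\ref{lem:barrier} and~\ref{lem:osc}(b). Proposition~\ref{prop:real}(c), time reversal and periodicity show that, uniformly as $t-s\to\infty$,
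\begin{equation}\label{eq:long}
|x'(t)|-p^-(t)\to0\ \text{ if }b_1=\pi,\qquad|x'(s)|-p^+(s)\to0\ \text{ if }b_0=\pi .
\end{equation}

To pass over the upright position we must also join arcs at the level $0$. For $s<\tau<t$ let $G(s,\tau,t)$ be the final speed of the $(\pi,0)$-arc on $(s,\tau)$ minus the initial speed of the $(0,\pi)$-arc on $(\tau,t)$.

\begin{lemma}\label{lem:top}
Let $R_0\ge1$. For every sufficiently large integer $n$ there are $\tau_n^\pm\in[R_0,n-R_0]$ such that
\[
\pm G(s,\tau_n^\pm,t)>0\qquad\text{whenever }|s|\le\tfrac12\text{ and }|t-n|\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
Suppose first that $-a$ satisfies \ref{H2}. By Lemma~\ref{lem:sign} its splitting function $\tilde\Delta$ takes both signs. Applying \eqref{eq:long} to $\pi-x$, we see that $G(s,\tau,t)-\tilde\Delta(\tau)\to0$ uniformly as $\tau-s\to\infty$ and $t-\tau\to\infty$. It suffices to take a maximum point $\tau_n^+$ and a minimum point $\tau_n^-$ of $\tilde\Delta$ in $[n/2,n/2+1]$.

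Now suppose that $-a$ violates \ref{H2}. By periodicity and density, $\int\phi'^2\dd t+\int\phi^2\dd a\ge0$ for all compactly supported $\phi\in H^1(\R)$. We claim that the initial speed of a $(0,\pi)$-arc tends to zero uniformly as its length tends to infinity. Otherwise, periodicity, \eqref{eq:speed} and Lemma~\ref{lem:barrier} yield a solution $x$ confined on some $(\tau,\infty)$ with $x(\tau)=0$.

Let $\psi$ solve $\psi''=\psi a$ with $\psi(\tau-1)=0$ and $\psi'(\tau-1)=1$. If $\psi$ had a zero $r>\tau-1$, then $\psi1_{[\tau-1,r]}$ would minimize the above quadratic form and so solve the linear equation on $\R$, which is absurd. Thus $\psi>0$ on $[\tau,\infty)$, and $(-1,\psi'/\psi)$ solves \eqref{eq:zetaQ} there. Lemma~\ref{lem:K} applies on $(\tau,\infty)$ to this pair and $(-\cos x,x'/\sin x)$. It shows that $\cos x$ is constant, a contradiction.

This proves the claim. By time reversal the same holds for the final speed of a $(\pi,0)$-arc. On the other hand, the end speeds of arcs of these two types with length in $[R_0-\frac12,R_0+\frac12]$ have a positive lower bound, by continuity and periodicity. Hence we may take $\tau_n^+:=R_0$ and $\tau_n^-:=n-R_0$.
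\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
By Lemma~\ref{lem:sign} and periodicity, $\Delta$ has an isolated zero $t_*$ at which it changes from negative to positive. Let $\bar x$ be the kink with center $t_*$. After a translation of time, $t_*=0$. Choose $\delta\in(0,\varepsilon]$ such that $\Delta(-\delta)<0<\Delta(\delta)$ and $|p^--\bar x'(0)|\le\varepsilon/2$ on $[-\delta,\delta]$. Then choose $R_0>T+1$ such that the differences in \eqref{eq:long} have modulus less than
\[
\tfrac12\min\{\varepsilon,\ \Delta(\delta),\ -\Delta(-\delta)\}
\]
for all arcs of length at least $R_0-1$. Finally, choose an integer $R\ge R_0$ such that Lemma~\ref{lem:top} applies to all $n\ge R$. Let $J_n$ be the compact interval with end points $\tau_n^\pm$.

Given $(n_k)$ and $(\sigma_k)$, we take as unknowns
\[
t_k\in[n_k-\delta,n_k+\delta]\ \text{ for all }k,\qquad\tau_k\in n_k+J_{n_{k+1}-n_k}\ \text{ for those $k$ with }\sigma_k=\sigma_{k+1}.
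\]
If $\sigma_k\ne\sigma_{k+1}$, we place the $(\pi,\pi)$-arc on $(t_k,t_{k+1})$. Otherwise we place the $(\pi,0)$-arc on $(t_k,\tau_k)$ and the $(0,\pi)$-arc on $(\tau_k,t_{k+1})$. This defines a continuous function $y\colon\R\to[0,\pi]$, and all arcs have length at least $R_0-1$.

Denote the unknowns collectively by $\theta=(\theta_j)\in\prod_jI_j$, where $I_j$ are the above intervals. Let $\Gamma_j(\theta)$ be the speed of arrival minus the speed of departure at the junction $\theta_j$. This is a continuous function of three of the unknowns. At a junction $t_k=n_k\pm\delta$ it has the sign of $\Delta(\pm\delta)$. At a junction $\tau_k$ its sign at the ends of the interval is given by Lemma~\ref{lem:top}. So, after replacing some $\Gamma_j$ by $-\Gamma_j$, we have $\Gamma_j<0$ whenever $\theta_j=\min I_j$ and $\Gamma_j>0$ whenever $\theta_j=\max I_j$.

Let $\Pi_j\colon\R\to I_j$ be the nearest point projection. By the Schauder--Tychonoff theorem, the continuous map $\theta\mapsto(\Pi_j(\theta_j-\Gamma_j(\theta)))_j$ has a fixed point in $\prod_jI_j$. Because of the signs, no coordinate of this fixed point is an end point of its interval. Hence all $\Gamma_j$ vanish there.

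For this $\theta$ put $x:=\pm y+2\pi m$ on each arc, changing the sign at every junction and choosing $m\in\Z$ so that $x$ is continuous. At the junctions $x'$ is continuous and $\sin x=0$. So $x$ solves \prob{} on $\R$, and it meets $\pi+2\pi\Z$ exactly at the times $t_k$. The velocities $x'(t_k)$ and $x'(t_{k+1})$ have the same sign if and only if $\sigma_k=\sigma_{k+1}$. Replacing $x$ by $-x$ if necessary, we obtain \eqref{eq:multi} from the choice of $\delta$ and $R_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $a$ is constant, then $\frac12x'^2+a\cos x$ is a first integral. So (i) implies (ii).

Suppose that (ii) holds. Every compactly supported ergodic measure is carried by a level set of the integral. Such a set is a proper real analytic subset of a surface, and hence a locally finite graph. A homeomorphism of such a graph has zero entropy on compact invariant sets. Now (iii) follows from the variational principle.

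Finally, let $a$ be nonconstant. We may assume $\bar a\ge0$, and we apply Theorem~\ref{thm:glue} with some $\varepsilon<\min\{\frac12,\bar x'(t_*)\}$. Let $X$ be the subset of the cylinder formed by the data at time $0$ of all solutions that have the properties stated there for $n_k=kR$ and some $\sigma\in\{\pm1\}^\Z$. The set $X$ is bounded by \eqref{eq:sol} and \eqref{eq:multi}, and $F^R(X)=X$.

By Lemma~\ref{lem:barrier} a nonconstant solution crosses $\pi+2\pi\Z$ transversally, so its crossings persist under small changes of the data. With \eqref{eq:multi} this shows that $X$ is closed and that $\sigma$ is a continuous function on $X$. It maps $X$ onto $\{\pm1\}^\Z$ and intertwines $F^R$ with the shift. Hence the entropy of $F$ on the compact invariant set $X\cup F(X)\cup\dots\cup F^{R-1}(X)$ is at least $(\log2)/R$. Thus (iii) implies (i).
\end{proof}

\end{document}
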